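# Limits of Kink Stability in a Discrete Model with Substrate Feedback

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how far stable kinks persist in a Frenkel–Kontorova chain once substrate feedback has made its effective coupling, $-1/K$, negative. The known stable branch ends in a fold at $K\approx10.7$. We prove that other stable kinks outlive it, and we find the exact threshold $K_*$, with $8.28<K_*<8.29$, at which the last of them is lost. For $K>K_*$ there are nonlinearly stable kinks of every even topological charge, whereas for $K\le K_*$ every nonuniform static state connecting two vacua is unstable. Close to the threshold a parity rule appears: all charges are realized by stable kinks for $K\ge8.56$, but only the even ones for $K_*<K\le8.48$. Unstable $2\pi$ kinks exist for all $K\ge5.2$.

## I. Introduction

Kinks in chains of coupled particles describe dislocations in crystals, fluxons in Josephson arrays and twists in molecular strands [1]. When the medium supporting the chain is deformable, it relaxes around a kink and softens the bonds. If this response is strong enough, the effective stiffness becomes negative, and it is no longer clear that the chain can hold a stable kink.

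Kevrekidis, Malomed and Bishop [2] introduced a Hamiltonian model of this effect. They found numerically that its kinks survive the point $|k|=1$ at which the effective coupling vanishes, where $k$ is the feedback strength. Their stable branch ends at $|k|\approx1.04$ and their unstable one at $|k|\approx1.07$.

For positive coupling, much is known about the stability of Frenkel–Kontorova kinks [3] and of their well-separated bound states [4]. Negative coupling has been studied for traveling fronts in dissipative lattices [5]. For static states, the closest rigorous result that we know is the anti-integrable theorem of Aubry and Abramovici [6], which continues uncoupled configurations to weak coupling of either sign. It is a sufficient condition only, and in the explicit form of Ref. [7] it requires $K>12$ for kinks built from potential minima. Thresholds for such continuations have been explored numerically for the Hénon map [8].

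In this work we consider all static kinks of the model of Ref. [2] together, with no assumption on their symmetry, their width or the branch to which they belong. We obtain the exact range in which a stable one exists. No simulations are used: the decimal inequalities below require only values of elementary functions at the indicated points.

The model is

$$
\ddot u_n=C_0\Delta_2u_n-\sin u_n+k(v_n-v_{n+1}),\qquad
\ddot v_n=-\alpha v_n+k(u_n-u_{n-1}), \tag{1}
$$

where $\alpha>0$ and $\Delta_2u_n=u_{n+1}-2u_n+u_{n-1}$. Beyond the critical point we set $K=(k^2/\alpha-C_0)^{-1}>0$, so that stronger feedback means smaller $K$. The potential energy is

$$
\sum_n\Big[1-\cos u_n-\frac{(u_n-u_{n-1})^2}{2K}
+\frac\alpha2\Big(v_n-\frac k\alpha(u_n-u_{n-1})\Big)^2\Big]. \tag{2}
$$

By a *static state* we mean a solution of

$$
K\sin u_n+\Delta_2u_n=0,\qquad v_n=\frac k\alpha(u_n-u_{n-1}), \tag{3}
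$$

with $u_n\to2\pi m_\pm$ as $n\to\pm\infty$, where $m_\pm$ are integers. Its charge is $Q=m_+-m_-$.

Small perturbations obey $\ddot w=-\mathcal Hw$, where $\mathcal H$ is the Hessian of (2). A bounded invertible change of variables brings its quadratic form to that of $\mathrm{diag}(J/K,\alpha)$, with

$$
J=K\cos u_n+\Delta_2\quad\text{on }\ell^2(\mathbb Z).
$$

Thus a state is *spectrally stable* if $J\ge0$, and has exponentially growing perturbations otherwise. We call it *strictly stable* if $J$ has a positive lower bound. The conserved energy of a perturbation is then a coercive quadratic form plus a cubic remainder. Hence a strictly stable state is nonlinearly (Lyapunov) stable under $\ell^2$ perturbations of $(u,v,\dot u,\dot v)$.

The thresholds are expressed through the tail of a kink. Put $g(z)=K\sin z-2z$, and let $t_j(b)$ be the solution, constructed below, of

$$
g(t_j)=t_{j-1}+t_{j+1},\quad |t_j|\le0.6\quad(j\ge1),\qquad t_0=b. \tag{4}
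$$

Define $T(b)=t_1(b)$ and $G=g-T$. For $K\ge6$, let $b_*\in(0,\pi/2)$ be the root of $G'(b_*)=1$, and set $F_\pm(K)=G(b_*)\pm b_*$. The constants $K_f$ and $K_*$ are defined by

$$
F_-(K_f)=2\pi,\qquad F_+(K_*)=2\pi, \tag{5}
$$

and satisfy

$$
10.7<K_f<10.75,\qquad 8.28<K_*<8.29. \tag{6}
$$

We prove the following statements, of which (b) is the main one.

**(a)** *A spectrally stable kink with $|u_n|<\pi/2$ for $n\le0$ and $|u_n-2\pi|<\pi/2$ for $n\ge1$ exists exactly when $K\ge K_f$. For $K>K_f$ it is strictly stable.*

**(b)** *A nonuniform spectrally stable static state exists if and only if $K>K_*$. For each such $K$ there are infinitely many strictly stable states of every even charge, distinct up to translations.*

**(c)** *For $K_*<K\le8.48$, every spectrally stable static state has even charge.*

**(d)** *For $K\ge8.56$, there are strictly stable states of every charge.*

**(e)** *For $K\ge5.2$, there is an unstable site-centered kink of charge one.*

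Ref. [2] takes $C_0=\alpha=1$, so that $k^2=1+1/K$. Statement (a) then places the end of its stable branch between $|k|=1.0454$ and $1.0457$. By (b), stable kinks persist up to a value between $1.0585$ and $1.0587$, which enlarges the range of negative coupling by more than 29%. The bounds in (c), (d) and (e) correspond to $|k|\approx1.0573$, $1.0568$ and $1.0919$.

We begin with the tails. Suppose that $K\ge6$ and $|b|\le\pi/2$, or that $K\ge5.2$ and $|b|\le1.1$. Then $g(0.6)>|b|+0.6$, and $g'>2.29$ on $[-0.6,0.6]$. The map $t_j\mapsto g^{-1}(t_{j-1}+t_{j+1})$ is therefore an order-preserving contraction in the supremum norm. So (4) has a unique solution, which is smooth in $b$ and $K$. Uniqueness shows that $T$ is odd, that $t_{j+1}=T(t_j)$, and that $G(T(b))=b$.

For $b\ge0$, iteration from zero shows that each $t_j$ is nonnegative, increasing and convex in $b$, and decreasing in $K$. Differentiating (4) gives the convergent continued fraction

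$$
T'(b)=\cfrac1{g'(t_1)-\cfrac1{g'(t_2)-\cdots}}. \tag{7}
$$

Each $g'(t_j)$ is decreasing and concave in $b$, and increasing in $K$. The reciprocal of a positive concave function is convex. Induction on the truncations of (7) thus shows that $T'$ is increasing and convex in $b\ge0$, and decreasing in $K$. In particular,

$$
G''(b)\le-K\sin b,\qquad G'''(b)\le-K\cos b\qquad(b\ge0). \tag{8}
$$

Equation (7) also gives $T'\le\tau$ whenever $0<\tau<1$ and all $g'(t_j)\ge\tau+1/\tau$. The value $\tau=0.6$ always qualifies, so the tails decay exponentially. For $K\ge7.8$ we have $g(0.35)>\pi/2+0.35$, hence $|t_j|\le0.35$ and $g'(t_j)>5.2$ for $j\ge1$. Therefore

$$
0<T'\le1/5\qquad(K\ge7.8). \tag{9}
$$

Differentiating $G(T(b))=b$ twice gives $T''=(K\sin T+T''\circ T)(T')^3$. For $7.8\le K\le9$ this implies $|T''|\le9/124$, and so

$$
|G''|\le10. \tag{10}
$$

For $K\ge8.28$ we have $G(0.2)\ge g(0.2)-0.04>1.2$, so $T(1.2)<0.2$. Convexity and $g'(0.2)>6.11$ then yield

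$$
T(b)\le b/6,\qquad T'(b)\le0.169\qquad(0\le b\le1.2). \tag{11}
$$

We can now justify (5) and (6). Since $G'(0)>1>G'(\pi/2)$, the root $b_*$ exists, and it is unique by (8). Both $b_*$ and $F_-=\max_{[0,\pi/2]}(G(b)-b)$ increase strictly with $K$, and so does $F_+=F_-+2b_*$. We will use the elementary identity

$$
\max_{0\le z\le\pi/2}(K\sin z-sz)=\sqrt{K^2-s^2}-s\arccos(s/K),\qquad 0<s<K. \tag{12}
$$

At $K=10.7$, the bound $T'\ge1/(K-2)>0.11$ and (12) with $s=3.11$ give $F_-<6.271<2\pi$. At $K=10.75$, the bound $g'(0.35)>8$ gives $T'\le0.13$, and the choice $b=1.27$ gives $F_->6.29$.

For $8.28\le K\le8.29$, the relation $T'(0)+1/T'(0)=K-2$ gives $T'>0.163$. Together with (11) and $K\cos b_*=3+T'(b_*)$, this yields $3.163<K\cos b_*\le3.169$ and $1.178<b_*<1.18$. As $F_+=K\sin b_*-b_*-T(b_*)$, we obtain

$$
F_+(8.28)<7.6521-1.163\times1.178<2\pi<7.6603-\tfrac76\times1.18<F_+(8.29).
$$

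This proves (6).

Next we encode the stable states by integers, as in anti-integrable theory [6,7]. If $J\ge0$, its diagonal entries are nonnegative. Hence $u_n=2\pi m_n+\theta_n$ with integer $m_n$ and $|\theta_n|\le\beta=\arccos(2/K)$. Note that $g$ increases on $[-\beta,\beta]$. In these variables,

$$
g(\theta_n)+\theta_{n-1}+\theta_{n+1}=2\pi q_n,\qquad q_n=-\Delta_2m_n, \tag{13}
$$

and $(J\psi)_n=g'(\theta_n)\psi_n+\psi_{n-1}+\psi_{n+1}$. The *code* $q$ has finite support, and summation by parts gives

$$
\sum_nq_n=0,\qquad \sum_nnq_n=Q. \tag{14}
$$

A spectrally stable state with $q\equiv0$ is uniform. Indeed, with $\chi_n=\max(0,1-|n|/N)$,

$$
\langle\chi\theta,J\chi\theta\rangle
=K\sum_n\chi_n^2\theta_n(\theta_n\cos\theta_n-\sin\theta_n)
-\sum_n(\chi_{n+1}-\chi_n)^2\theta_n\theta_{n+1}.
$$

The last sum is $O(1/N)$, and $z(z\cos z-\sin z)<0$ for $0<|z|<\pi/2$. So the expression is negative for large $N$ unless $\theta\equiv0$.

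For a nonuniform spectrally stable state, we may therefore translate and change sign so that the first nonzero symbol is $q_0\ge1$. Then $2\pi\le g(\beta)+2\beta<K$. The number $M=\max_{n<0}|\theta_n|$ satisfies $g(M)-M\le\pi/2$. For $K>2\pi$, the concave function $g(z)-z$ exceeds $\pi/2$ at both $z=0.6$ and $z=\pi/2$, so $M<0.6$. Writing $x=\theta_0$ and $y=\theta_1$, uniqueness in (4) gives

$$
\theta_{-j}=(-1)^jt_j(x),\qquad G(x)+y=2\pi q_0. \tag{15}
$$

The same argument identifies the right tail. Since $G$ is odd and positive on $(0,\pi/2]$, we have $x>0$ and

$$
2\pi\le g(\beta)+\beta=\sqrt{K^2-4}-\arccos(2/K).
$$

The right side increases with $K$ and is below $6.23$ at $K=7.8$. Hence $K>7.8$.

Conversely, call any $\ell^2$ solution of the equation in (13) with a finitely supported integer code a *block*. A block with $\sum q_n=0$ defines a static state, by solving $-\Delta_2m=q$. Suppose that a block consists of two alternating tails (4) attached to a finite window. On the tails $J$ is strictly positive, and by (7) their elimination replaces $g'$ by $G'$ at the two ends of the window. Thus $J$ is nonnegative, or strictly positive, exactly when the resulting finite tridiagonal matrix is.

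Statement (a) follows at once. Its code is $(q_0,q_1)=(-1,1)$, so

$$
G(\theta_0)+\theta_1=-2\pi,\qquad G(\theta_1)+\theta_0=2\pi.
$$

The function $G(z)+z$ is odd and increasing on $[-\beta,\beta]$. Adding the equations thus gives $\theta_1=-\theta_0=b$, with $G(b)-b=2\pi$. This is solvable exactly when $F_-\ge2\pi$. The reduced matrix has eigenvalues $G'(b)\pm1$, so for $K>K_f$ the root below $b_*$ is strictly stable and any root above it is unstable. The two roots merge at $K=K_f$.

The kinks that outlive this fold are built from a different block, with code $(q_0,q_1)=(1,1)$. For $K>K_*$ there is a root $z_0\in(0,b_*)$ of

$$
G(z_0)+z_0=2\pi. \tag{16}
$$

Taking $\theta_0=\theta_1=z_0$ gives a strictly stable block, because $G'(z_0)>1$. In terms of $u_n$ it is a *corner*, at which the slope changes by $4\pi$ per site.

Corners can be assembled by the familiar gluing of distant structures (cf. Ref. [4]). Let $\theta$ and $\tilde\theta$ be strictly stable blocks, and put $\Theta_n=\theta_n+\tilde\theta_{n-N}$. With the code $q_n+\tilde q_{n-N}$, the residual of $\Theta$ in (13) is at most $K|\theta_n\tilde\theta_{n-N}|$. It tends to zero in $\ell^2$ as $N\to\infty$.

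Choose cutoffs with $\chi^2+\tilde\chi^2=1$ and increments $O(1/N)$, such that $\chi=1$ for $n\le N/3$ and $\chi=0$ for $n\ge2N/3$. For $J=J(\Theta)$,

$$
\langle\psi,J\psi\rangle=\langle\chi\psi,J\chi\psi\rangle+\langle\tilde\chi\psi,J\tilde\chi\psi\rangle+O(N^{-2})\|\psi\|^2.
$$

On the support of each cutoff, $J$ differs by $o(1)$ from the operator of the corresponding block. Hence $J(\Theta)$ has a positive lower bound, uniformly for large $N$. Since $J$ depends Lipschitz-continuously on $\Theta$, Newton's method yields a strictly stable block with the combined code for *every* sufficiently large $N$.

Now take a strictly stable block with $\sum q_n=s\ne0$. Gluing its negative to it at distance $N$ gives a static state of charge $sN$, by (14). Charges of static states add under gluing. Gluing the state of charge $s(N+1)$ to the negative of the state of charge $sN$ therefore gives charge $s$. Further gluing gives every multiple of $s$, and varying the distances gives infinitely many states of each charge. The corner has $s=2$, which proves the existence part of (b).

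We turn to the converse part of (b). Suppose that a nonuniform spectrally stable state exists for some $K\le K_*$, and normalize it as in (15). Then $7.8<K<9$, so $G(x)\le g(\beta)<6.1$, and both $x$ and $y$ lie in $(0,\beta]$. Put

$$
\xi=x-b_*,\qquad \zeta=y-b_*,\qquad P(z)=F_--G(z)+z.
$$

By (10), $0\le P(z)\le5(z-b_*)^2$ on $[0,\beta]$. Equation (15) becomes

$$
\xi+\zeta=2\pi q_0-F_++P(x)\ge0. \tag{17}
$$

On $[0,\beta]$, which contains $b_*$, Eq. (8) gives $G''\le0$ and $G'''\le-2$. Taylor's formula and (17) then imply

$$
G'(x)+G'(y)-2\le G''(b_*)(\xi+\zeta)-\xi^2-\zeta^2\le-\xi^2-\zeta^2. \tag{18}
$$

If the sites $n\ge2$ formed a free tail, the left side would be a value of the quadratic form of $J$. We must show that no other continuation of the state can make up the deficit.

Let $w_j=(-1)^jt_j(y)$ be the free tail, and let

$$
\eta=2\pi q_0-x-G(y)=P(y)-P(x),\qquad |\eta|\le5(\xi^2+\zeta^2).
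$$

Equation (13) at $n=1$ says that $\theta_2\equiv w_1+\eta\pmod{2\pi}$. The number $D_j=|\theta_{1+j}-w_j|$ is less than $\pi$, so it equals the distance between these angles on the circle. For $j\ge1$, both sequences obey $z_{j+1}\equiv2z_j-K\sin z_j-z_{j-1}\pmod{2\pi}$. It follows that $D_0=0$, $D_1\le|\eta|$ and $D_{j+1}\le11D_j+D_{j-1}$. Hence

$$
D_j\le12^{j-1}|\eta|. \tag{19}
$$

We use the test vector

$$
\psi_{-j}=(-1)^jt_j'(x),\qquad \psi_{1+j}=-(-1)^jt_j'(y)\qquad(j\ge0).
$$

The differentiated form of (4) gives

$$
\langle\psi,J\psi\rangle=G'(x)+G'(y)-2+K\sum_{j\ge1}t_j'(y)^2(\cos\theta_{1+j}-\cos w_j).
$$

By (9), $t_j'\le5^{-j}$ and $|w_j|\le5^{-j}\pi/2$. Concavity of the cosine gives $\cos\theta_{1+j}-\cos w_j\le|w_j|D_j$. The last term is thus at most

$$
\frac{9\pi}2|\eta|\sum_{j\ge1}\frac{12^{j-1}}{125^j}=\frac{9\pi}{226}|\eta|\le\frac57(\xi^2+\zeta^2).
$$

With (18), we obtain $0\le\langle\psi,J\psi\rangle\le-\frac27(\xi^2+\zeta^2)$. So $\xi=\zeta=\eta=0$, and by (19) the right half of the state is exactly the free tail. The code then consists only of $q_0=q_1\ge1$, which contradicts (14). This completes the proof of (b), including the endpoint $K=K_*$.

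The parity rule (c) holds because, near the threshold, every stable state consists solely of corners. Write $K=8.48-\epsilon$ with $0\le\epsilon\le0.2$, and let $\bar g$ denote $g$ at $K=8.48$. A spectrally stable state has $|\theta_n|<4/3$ and $|g(\theta_n)|<5.58$. Hence $|q_n|\le1$, and (13) has the following consequences, together with their sign-reversed versions.

If $q_n=0$, then $|g(\theta_n)|<8/3<2.7<g(0.45)$. So $|\theta_n|<0.45$, and by concavity

$$
\theta_n=\nu_ng(\theta_n),\qquad 1/6.48\le\nu_n\le1/6. \tag{20}
$$

If $q_n=1$, then $g(\theta_n)>2\pi-8/3>\bar g(0.6)$, and so

$$
\theta_n>0.6,\qquad \theta_{n-1}+\theta_{n+1}>2\pi-5.58>0.7. \tag{21}
$$

The symbols $1$ and $-1$ cannot be adjacent. Otherwise both sites would have $|g|>5.5$, hence $|\theta|>1$, and the sum in (21) would be below $1/3$. A zero adjacent to a $1$ has $\theta<(4/3-0.6)/6<0.13$, so (21) also excludes an isolated $1$. The nonzero symbols therefore form runs of constant sign and length at least two, separated by zeros.

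Suppose that some run has length at least three, and take the leftmost one. We may assume that it is positive and starts at $n=1$. Write $(\theta_{-1},\theta_0,\theta_1,\theta_2,\theta_3)=(-h,a,b,c,d)$. With $\nu=\nu_0$,

$$
a=\nu(h-b),\quad g(b)+a+c=2\pi,\quad g(c)+b+d=2\pi,\quad g(d)+c>2\pi-\tfrac43. \tag{22}
$$

We know that $a<0.13$, $d>0.6$ and $c<4/3$. Using the second and third relations alternately gives $b>0.88$, $c<1$, $b>1$ and $c<0.9$. The values needed are $\bar g(0.88)<4.78$, $g(1)>4.96$, $\bar g(1)<5.14$ and $g(0.9)>4.685$.

By (12), $\bar g(d)\le4.32d+1.042$, so the last relation in (22) gives $d>0.9045-0.2315c$. Put $b=1.28+r$ and $\phi(z)=\bar g(z)-0.2315z$. The third relation then gives

$$
\phi(c)<4.0987-r+0.8\epsilon.
$$

Now $\phi(0.75)>4.1066$, and $3<\phi'<5$ on $[0.6,0.9]$. For some $\mu\in[1/5,1/3]$, therefore,

$$
c<0.7485-\mu r+0.27\epsilon.
$$

Since $b>1$, Taylor's formula gives

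$$
g(b)\le5.564+\gamma r-3.5r^2-0.84\epsilon,\qquad \gamma=\bar g'(1.28)=0.4313\ldots
$$

We insert these bounds and $a=\nu(h-1.28-r)$ in the second relation of (22). As $|\gamma-\mu-\nu|<0.08$ and $0.08|r|-3.5r^2<0.0005$, the result is $0.57\epsilon<0.03+\nu(h-1.28)$. By (20),

$$
h>1.085+3\epsilon. \tag{23}
$$

Thus $q_{-1}=-1$. The run containing this site has length two, by our choice of the leftmost long run. Writing $\theta_{-2}=-\tilde h$ and $\theta_{-3}=-\tilde a$, we have

$$
g(h)+\tilde h-a=2\pi,\qquad g(\tilde h)+h+\tilde a=2\pi. \tag{24}
$$

By (20), $a<(h-1)/6$ and $\tilde a<(4/3-\tilde h)/6$. The first equation in (24), together with (23), gives

$$
2\pi-\tilde h>\bar g(h)-\frac{h-1.085}3-\frac{h-1}6.
$$

The right side is concave and exceeds $5.314$ at $h=1.085$ and at $h=4/3$. Hence $\tilde h<0.97$. Subtracting the two equations in (24) gives

$$
W(h)-W(\tilde h)<\frac1{18},\qquad W(z)=K\sin z-\frac{19}6z.
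$$

However, $W$ is concave and increases on $[0,0.97]$. For $K\ge8.28$, both $W(1.085)$ and $W(4/3)$ exceed $W(0.97)+0.067$. So $W(h)-W(\tilde h)>0.067>1/18$, a contradiction.

Every run therefore has length two. If the runs start at sites $n_i$ and have signs $s_i$, then (14) gives $\sum s_i=0$ and

$$
Q=\sum_is_i(2n_i+1)=2\sum_is_in_i.
$$

This proves (c).

For (d), the range $K\ge10.75$ follows from (a) by gluing. In the remaining range we write $K=8.56+\epsilon$, now with $0\le\epsilon\le2.19$. It suffices to find a strictly stable block with the code

$$
(-1,-1,0,1,1,1,1,1,0,-1,-1),
$$

whose sum is $1$. We seek a block that is even in $n$, with $(\theta_0,\dots,\theta_5)=(x_0,x_1,x_2,-x_3,-x_4,-x_5)$ and with free tails. Equation (13) becomes $R_i=0$, where

$$
\begin{aligned}
R_0&=g(x_0)+2x_1-2\pi, & R_1&=g(x_1)+x_0+x_2-2\pi,\\
R_2&=g(x_2)+x_1-x_3-2\pi, & R_3&=g(x_3)-x_2+x_4,\\
R_4&=g(x_4)+x_3+x_5-2\pi, & R_5&=G(x_5)+x_4-2\pi.
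\end{aligned}
$$

With the signs $(e_0,\dots,e_5)=(+,-,+,+,-,+)$, each $e_iR_i$ is nonincreasing in $e_jx_j$ for $j\ne i$. We enclose a solution between the points

$$
\begin{aligned}
A&=(0.895,\ 0.7-\epsilon/6,\ 1.27,\ 0.05+\epsilon/15,\ 0.95-\epsilon/3,\ 1.17),\\
B&=(\sigma,\ \sigma,\ \sigma,\ -T(z_0),\ z_0,\ z_0),
\end{aligned}
$$

where $\sigma=\arcsin(2\pi/K)$ and $z_0$ solves (16).

At $\epsilon=0$, using $T(1.17)<0.2$, the six numbers $e_iR_i(A)$ exceed

$$
0.005,\quad0.003,\quad0.002,\quad0.007,\quad0.0003,\quad0.008.
$$

They all increase with $\epsilon$. Indeed, $g'(A_1)>4.5$, $g'(A_3)>6$, $g'(A_4)>2.9$, and $T$ decreases with $K$. Their derivatives are therefore at least

$$
0.78-\tfrac13,\quad \tfrac{4.5}6-0.65,\quad 0.95-\tfrac16-\tfrac1{15},\quad
\tfrac6{15}-\tfrac13,\quad \tfrac{2.9}3-0.82-\tfrac1{15},\quad 0.92-\tfrac13.
$$

To order the two points, note that $0.58<\sigma<0.83$ and $\sigma>2\pi/K>A_1$. Also $G(A_4)+A_4<2\pi+R_4(A)<2\pi$, while $G(1.08)+1.08>6.289$ by (11). So $A_4<z_0<1.08$, and $e_iB_i<e_iA_i$ for every $i$. At $B$ we find

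$$
R_0=R_1=R_4=R_5=0,\qquad R_2=T(z_0)-\sigma<0,\qquad R_3=-T(T(z_0))-\sigma<0.
$$

On the box with opposite vertices $A$ and $B$, it follows that $e_iR_i\ge0$ on the face $x_i=A_i$ and $e_iR_i\le0$ on the face $x_i=B_i$. By the Poincaré–Miranda theorem [9], a continuous map with these signs on opposite faces has a zero in the box.

Throughout the box, the diagonal entries of the reduced matrix at $|n|=5,4,\dots,0$ exceed $1.1,\ 2,\ 6.3,\ 0.53,\ 3.7,\ 3.3$. Eliminating inward from both ends gives pivots greater than $1.1,\ 1.09,\ 5.38,\ 0.344,\ 0.79$. The central pivot exceeds $3.3-2/0.79>0$. The block is thus strictly stable, and (d) follows.

Finally, we prove (e) by the usual reflection argument for reversible maps (see, e.g., Ref. [10]). For $0\le b\le1.1$, set $u_{-j}=(-1)^jt_j(b)$ and continue to the right by $u_{n+1}=-g(u_n)-u_{n-1}$. Then

$$
u_1=-G(b),\qquad u_2=g(G(b))-b,\qquad u_3=G(b)-g(u_2).
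$$

If $u_N=\pm\pi$, the recurrence forces $u_{N+j}=\pm2\pi-u_{N-j}$. This is a site-centered kink of charge $\pm1$, and it is unstable because $J_{NN}<0$. All $u_n$ vanish at $b=0$, so by continuity it is enough to reach $|u_N|\ge\pi$ for some $b$ and $N$.

For $K\ge5.2$, the sequence $\hat t_j=1.1\times0.38^j$ satisfies $g(\hat t_j)\ge\hat t_{j-1}+\hat t_{j+1}$ for $j\ge1$. Order preservation gives $T(1.1)\le0.418$, and so

$$
G(1.1)>2.016+0.89(K-5.2).
$$

If $G(1.1)\ge\pi$, we are done. Otherwise we use that, at $K=5.2$, $g(2.016)<0.67$ and $g'\le-2$ on $[2,\pi]$. Since $\partial_Kg\le1$, it follows that $g(G(1.1))<0.67$. Hence $u_2=-0.43$ for some $b\in(0,1.1)$.

By concavity, $G(b)\ge b$, and $g(z)\ge\min(z,1.1)$ on $[0,1.9]$. The inequality $u_2<0$ therefore requires $G(b)>1.9$. Then $u_3>1.9+g(0.43)>3.2>\pi$, which proves (e).

In conclusion, the fold observed in Ref. [2] marks the end of the narrowest stable kink only. Wider, non-monotonic kinks, made of ramps joined by corners, remain local minima of the energy up to the threshold $K_*$ at which a single corner loses stability. From there on no nonuniform static state is stable, although the uniform states remain strictly stable for all $K>4$. We have not determined where in the interval $8.48<K<8.56$ the odd charges are lost, or whether this happens at a single value of $K$. The bound in (e) is also not claimed to be sharp. It would be interesting to learn whether the ramp states arise dynamically when the feedback is slowly raised through the fold, and whether a parity rule holds in two dimensions.

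**References**

[1] O. M. Braun and Yu. S. Kivshar, *The Frenkel–Kontorova Model* (Springer, Berlin, 2004).

[2] P. G. Kevrekidis, B. A. Malomed and A. R. Bishop, "A discrete nonlinear model with substrate feedback," arXiv:nlin/0209002.

[3] N. J. Balmforth, R. V. Craster and P. G. Kevrekidis, Physica D **135**, 212 (2000).

[4] R. Parker, P. G. Kevrekidis and A. Aceves, "Stationary multi-kinks in the discrete sine-Gordon equation," arXiv:2106.07063.

[5] M. Brucal-Hallare and E. Van Vleck, SIAM J. Appl. Dyn. Syst. **10**, 921 (2011).

[6] S. Aubry and G. Abramovici, Physica D **43**, 199 (1990).

[7] S. Bolotin and D. Treschev, "Anti-integrable limit," arXiv:1601.06093, Theorem 2.1.

[8] D. Sterling, H. R. Dullin and J. D. Meiss, "Homoclinic bifurcations for the Hénon map," arXiv:chao-dyn/9904019.

[9] C. Miranda, Boll. Un. Mat. Ital. (2) **3**, 5 (1940).

[10] H. E. Lomelí and J. D. Meiss, "Heteroclinic orbits and transport in a perturbed integrable standard map," arXiv:math/9604231.
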